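\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Symp}{\operatorname{Symp}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Transfer morphisms and torsion in symplectic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transfer morphism for Floer cohomology of exact symplectomorphisms respects products, and we combine this with Smith theory. Let $V$ be a Weinstein domain of dimension $\geqslant4$ with $c_1(V)=0$. A compactly supported symplectomorphism of $V$ that acts nontrivially on cohomology, or changes a Floer cohomology group, has infinite order in the symplectic mapping class group of $V$ and of \emph{every} Liouville domain containing $V$ as a subdomain. These groups are nevertheless not torsion-free in general: every prime occurs as the order of a symplectic mapping class of the cotangent bundle of a sphere.
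\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a Liouville subdomain of a Liouville domain $W$, and let $\phi$ be an exact symplectomorphism of $V$ equal to the identity near the boundary. Extending a construction of Viterbo \cite{Vit}, Uljarevic \cite{U2} defined a linear map
\begin{equation}\label{eq:transfer}
\tr\colon HF^*(W,\phi)\to HF^*(V,\phi)
\end{equation}
between fixed point Floer groups. He deduced that the linear growth rate of $\dim HF^*(\,\cdot\,,\phi^m)$ is the same for $V$ and for $W$. By computing this rate, he proved that a Dehn--Seidel twist has infinite order in the symplectic mapping class group $\Gamma(W)$ of any Liouville domain of dimension at least four.

Our aim is to reach this conclusion for every symplectomorphism that Floer theory distinguishes from the identity, without computing anything about its iterates. We work throughout with a small positive slope at infinity, which is the case used in that application. Then $HF^*(W,\id)=H^*(W)$, and there are pair-of-pants products
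\[HF^*(W,\phi)\otimes HF^*(W,\psi)\to HF^*(W,\phi\psi).\]

\begin{definition}
We call $\phi$ \textbf{Floer trivial} in $W$ if there are $s\in HF^*(W,\phi;\Z)$ and $s'\in HF^*(W,\phi^{-1};\Z)$ with $ss'=s's=1$. The Floer trivial classes form a normal subgroup $N(W)$ of $\Gamma(W)$.
\end{definition}

\begin{theorem}\label{thm:transfer}
The transfer morphisms \eqref{eq:transfer} satisfy $\tr(1)=1$ and $\tr(xy)=\tr(x)\tr(y)$. In particular, a symplectomorphism of $V$ that is Floer trivial in $W$ is Floer trivial in $V$.
\end{theorem}

Our main result concerns domains with
\begin{equation}\label{eq:hyp}
c_1(V)=0\qquad\text{and}\qquad H_1(V,\partial V;\Z)=0.
\end{equation}
The second condition holds for all Weinstein domains of dimension at least four.

\begin{theorem}\label{thm:roots}
If $V$ satisfies \eqref{eq:hyp}, then $\Gamma(V)/N(V)$ is torsion-free. That is, if $\phi^k$ is Floer trivial for some $k\geqslant1$, then so is $\phi$.
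\end{theorem}

The model for this statement is Newman's theorem that a periodic homeomorphism of a connected manifold which fixes an open set is the identity, in Smith's homological treatment \cite{Sm}. We record the fact that $\phi$ fixes a neighbourhood of the boundary in a multiplicative functional on $HF^*(V,\phi)$, and we follow this functional through the localisation theorem of Seidel \cite{S4} and Shelukhin--Zhao \cite{SZ}.

\subsection{Applications}

The two theorems together give the following criterion. The ambient domain is arbitrary.

\begin{theorem}\label{thm:infinite}
Let $V$ satisfy \eqref{eq:hyp}, and let $W$ be $V$ itself or any Liouville domain containing $V$ as a Liouville subdomain. If an exact symplectomorphism $\phi$ of $V$ is not Floer trivial in $V$, then it has infinite order in $\Gamma(W)$. This applies in each of the following cases.
\begin{enumerate}
\item The action of $\phi$ on $H^*(V;\Z)$ is nontrivial.
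\item For some $m\in\Z$ and some coefficient ring $R$, the graded modules $HF^*(V,\phi^m;R)$ and $H^*(V;R)$ are not isomorphic.
\item There are closed exact Lagrangians $L,L'\subset V$ with
\[\dim HF^*(L,\phi(L');\F_2)\neq\dim HF^*(L,L';\F_2).\]
For instance, this holds if $\phi(L)\cap L=\emptyset$.
\end{enumerate}
\end{theorem}

Uljarevic's result on twists is an instance of (2) with $V=D^*S^n$. Here is an instance of (1).

\begin{corollary}\label{cor:milnor}
Let $V$ be the Milnor fibre of an isolated hypersurface singularity, of real dimension at least four, embedded symplectically in the interior of a Liouville domain $W$. Every word in Dehn--Seidel twists of $V$ and their inverses that acts nontrivially on $H_*(V;\Z)$ has infinite order in $\Gamma(W)$.
\end{corollary}

\begin{remark}
Infinite order is known for several special families. These include products of right-handed twists (Barth--Geiges--Zehmisch \cite{BGZ}), the free groups of Keating \cite{Ke}, and the Penner-type classes of Kim--Kwon \cite{KK}. The closest general result is due to Hendricks \cite{He} and Seidel \cite{S4} for $p=2$, and to Shelukhin--Zhao \cite{SZ} for all primes $p$. It says that if $\dim HF^*(V,\phi;\F_p)>\dim H^*(V;\F_p)$, then the order of $\phi$ in $\Gamma(V)$ is not a power of $p$. Under \eqref{eq:hyp}, Theorem~\ref{thm:infinite} replaces this inequality by any failure of Floer triviality, excludes all finite orders, and allows any ambient domain.
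\end{remark}

One would like to replace $\Gamma(V)/N(V)$ by $\Gamma(V)$ in Theorem~\ref{thm:roots}, as is possible for surfaces with boundary. This is false, already for $V=D^*S^n$. Let $\tau$ be the model twist of $T^*S^n$, and write $\hat f$ for the cotangent lift of a diffeomorphism $f$ of $S^n$.

\begin{theorem}\label{thm:torsion}
Suppose that $f$ has finite order $k$ in $\pi_0\operatorname{Diff}^+(S^n)$, where $n\geqslant2$. Then the order of $\tau^{-1}\hat f\tau\hat f^{-1}$ in $\Gamma(D^*S^n)$ divides $2k$, and it divides $k$ if $k$ is odd. Consequently $\Gamma(D^*S^7)$ contains an element of order $2$, and $\Gamma(D^*S^{2p^2-6})$ contains an element of order $p$ for every odd prime $p$.
\end{theorem}

These commutators were introduced, and shown to be nontrivial, by Dimitroglou Rizell and Evans \cite{DE}; see also Porcelli--Smith \cite{PS}. What we add is that their order is finite.

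\begin{remark}
Our proof of Theorem~\ref{thm:roots} uses the $\Z$-grading in an essential way, and we do not know whether the hypothesis $c_1(V)=0$ can be dropped. For arbitrary $V$, Theorem~\ref{thm:transfer} still shows that if $\phi^k=1$ in $\Gamma(W)$, then $\dim HF^*(V,\phi^m)$ is $k$-periodic in $m$.
\end{remark}

\subsection{Conventions}

Liouville domains are connected and have connected boundary. Hamiltonian vector fields are defined by $dH=\omega(\cdot,X_H)$, and $\psi^H_t$ is the flow. The coefficient ring $R$ is $\Z$ or a field. Our Floer groups are cohomological. They differ from those of \cite{U1,U2} by a change of grading and by reversal of time, which exchanges $\phi$ and $\phi^{-1}$.

\section{Preliminaries}

\subsection{Liouville domains}

Let $(W,\lambda)$ be a Liouville domain, with $\omega=d\lambda$ and completion $\hat W$. The Liouville flow $\psi^\lambda_t$ identifies an open subset of $\hat W$ with $\partial W\times(0,\infty)$. There $\lambda=r\,\lambda|_{\partial W}$, and we put $W^\rho=\hat W\setminus\{r>\rho\}$. An almost complex structure is of \emph{contact type} where $\lambda\circ J=dr$. A \emph{Liouville subdomain} is a Liouville domain $(V,\lambda|_V)$ of codimension zero in the interior of $W$.

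Let $\Symp(W)$ be the group of diffeomorphisms $\phi$ that are the identity near $\partial W$ and satisfy $\phi^*\lambda-\lambda=dF_\phi$, where $F_\phi=0$ near $\partial W$. We set $\Gamma(W)=\pi_0\Symp(W)$. Allowing non-exact isotopies does not change the order of an element (Lemma~\ref{lem:flux}).

As observed in \cite[Section 3.1]{U2}, the maps $\phi_t=(\psi^\lambda_t)^{-1}\phi\,\psi^\lambda_t$, $t\geqslant0$, form an isotopy in $\Symp(W)$ with
\begin{equation}\label{eq:shrink}
\operatorname{supp}\phi_t\subset W^{e^{-t}},\qquad \sup|F_{\phi_t}|=e^{-t}\sup|F_\phi|.
\end{equation}

\subsection{Floer cohomology for exact symplectomorphisms}

A Floer datum $(H_t,J_t)$ for $\phi\in\Symp(W)$ satisfies $H_{t+1}=H_t\circ\phi$ and $J_{t+1}=\phi^*J_t$. At infinity $J_t$ is of contact type and $H_t=ar+\mathrm{const}$, where $a>0$ is smaller than all Reeb periods. The complex $CF^*(W,\phi)$ is freely generated by the finitely many orbits of $X_H$ with $x(t)=\phi(x(t+1))$, which are assumed nondegenerate. The differential increases the action
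\[\mathcal A(x)=\int_0^1\bigl(H_t(x(t))\,dt-x^*\lambda\bigr)-F_\phi(x(1)).\]

Operations are defined as follows. Let $S$ be a sphere with one negative cylindrical end (the output, numbered $0$) and $\ell\geqslant0$ positive ends (the inputs). Take the flat $\hat W$-bundle over $S$ with monodromies $\phi_1,\dots,\phi_\ell$ at the inputs and $\phi_0=\phi_1\cdots\phi_\ell$ at the output. Choose fibrewise compatible almost complex structures $J$, and a one-form $K$ on $S$ with values in functions on the fibres, which restrict to Floer data on the ends. At infinity in the fibres, $J$ is of contact type and $K=r\beta$ up to fibrewise constants, with $d\beta\leqslant0$. One counts rigid sections $u$ with
\begin{equation}\label{eq:floer}
(du-X_K)^{0,1}=0.
\end{equation}
For $\ell=0,1,2$ this gives the unit, the continuation maps and the product. Translation invariant data on the cylinder give the differential.

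We use the following standard properties of this field theory; see \cite{S2,S3,S4,U1}, and the appendix of \cite{SZ} for signs.
\begin{enumerate}
\item[(F1)] The continuation maps are isomorphisms on cohomology. The product is associative and unital. It is natural under conjugation and under change of coefficients. Moreover $HF^*(W,\id)\cong H^*(W)$ as rings.
\item[(F2)] An isotopy $\phi_t$ in $\Symp(W)$ induces an isomorphism $HF^*(W,\phi_0)\cong HF^*(W,\phi_1)$, given by a change of variables supported in the interior of $W$. The isomorphisms for isotopies $\phi_t$, $\psi_t$ and $\phi_t\psi_t$ intertwine the products.
\item[(F3)] We have $(\phi^*a)\,x=a\,x$ for $a\in H^*(W)$ and $x\in HF^*(W,\phi)$. (Move the puncture carrying $a$ once around the cylinder.)
\item[(F4)] For closed exact Lagrangians $L,L'$, strips with an interior input define maps
\[HF^*(W,\phi;\F_2)\otimes HF^*(L,L';\F_2)\to HF^*(L,\phi(L');\F_2),\]
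which are unital and compatible with the product.
\end{enumerate}

By (F1) and (F2), Floer triviality is invariant under isotopy, products, inverses and conjugation. Thus $N(W)$ is indeed a normal subgroup. Floer triviality \emph{over $R$} is defined in the same way with coefficients in $R$. It follows from Floer triviality over $\Z$.

\begin{proposition}\label{prop:conseq}
Let $\phi$ be Floer trivial in $W$. Then $\phi^*=\id$ on $H^*(W;\Z)$. Moreover, for all $\psi\in\Symp(W)$ and all closed exact Lagrangians $L,L'$,
\[HF^*(W,\phi\psi;R)\cong HF^*(W,\psi;R),\qquad HF^*(L,\phi(L');\F_2)\cong HF^*(L,L';\F_2).\]
\end{proposition}

\begin{proof}
Multiply the identity $(\phi^*a)s=as$ of (F3) by $s'$ to obtain $\phi^*a=a$. Both isomorphisms are given by the action of $s$, and their inverses by the action of $s'$.
\end{proof}

\subsection{Gradings}

Suppose that $V$ satisfies \eqref{eq:hyp}, and fix a trivialisation of its canonical bundle. Comparing it with its pullback by $\phi\in\Symp(V)$ gives a map $(V,\partial V)\to(S^1,1)$. Since $H^1(V,\partial V;\Z)=0$, this map has a unique real-valued lift vanishing on $\partial V$. So every $\phi$ is canonically graded in the sense of \cite{S1}, compatibly with composition and isotopy.

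Hence $CF^*(V,\phi)$ is $\Z$-graded, and the operations above have degree zero. A critical point of a small Morse Hamiltonian outside $V$ has degree equal to its Morse index.

\section{Transfer morphism}

\subsection{Adapted Hamiltonians}

Let $U$ be either $W$ or a Liouville subdomain of $W$. Put $O=\hat W\setminus\operatorname{int}U$, and let $r$ denote the radial coordinate of $U$ near $\partial U$. Fix a Morse function $h\colon O\to\R$ that equals $r$ or $-r$ near $\partial U$ and is linear with positive slope at infinity. We only use weights $w>0$ so small that all one-periodic orbits of $wh$ are critical points of $h$, nondegenerate as orbits, with Floer index equal to the Morse index.

\begin{definition}
Let all the $\phi_i$ lie in $\Symp(U)$, so that the bundle over $S$ contains $S\times O$. The datum $(K,J)$ is \textbf{adapted} to $h$ if $J$ is of contact type near $\partial U$ and $K=h\beta$ on $S\times O$. Here $d\beta\leqslant0$, and $\beta=w_i\,dt$ on the $i$-th end.
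\end{definition}

Such a form $\beta$ exists whenever $w_0\geqslant w_1+\dots+w_\ell$. Inside $U$ there is no constraint on the datum. The next lemma is a version of the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS}. Related confinement arguments appear in \cite{GT}.

\begin{lemma}\label{lem:confine}
Let $u$ be a finite energy solution of \eqref{eq:floer} for an adapted datum.
\begin{enumerate}
\item If $h>0$ and the output of $u$ lies in $U$, then $u$ lies in $U$.
\item Suppose that $h$ attains its minimum at a single point $z$ in the interior of $O$, and that $h(z)<0$. If the output of $u$ is $z$, then $u\equiv z$. This constant solution is regular, of index zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho>1$ close to $1$ such that $u$ is transverse to $\{r=\rho\}$. Let $\Sigma\subset S$ be the preimage of the closure of $\hat W\setminus U^\rho$. Let $I$ be the set of inputs that belong to $\Sigma$, and let $x_i$ be the limit of $u$ at the $i$-th end. Put $\delta=1$ if the output belongs to $\Sigma$, and $\delta=0$ otherwise.

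The energy of $u|_\Sigma$ is $E=\int_\Sigma u^*\omega-d(h\circ u)\wedge\beta\geqslant0$. The limits in $O$ are constant orbits, and $\lambda(X_h)=h$ near $\partial U$. Stokes' theorem therefore gives
\begin{equation}\label{eq:energy}
E=\delta w_0h(x_0)-\sum_{i\in I}w_ih(x_i)+\int_\Sigma h(u)\,d\beta+\int_{\partial\Sigma}\lambda(du-X_h\otimes\beta).
\end{equation}
By \eqref{eq:floer}, together with $\lambda\circ J=dr$ and $dr(X_h)=0$, the last integrand equals $-d(r\circ u)\circ j$. The complex structure $j$ of $S$ turns a positive tangent vector of $\partial\Sigma$ into an inward vector, along which $r\circ u$ increases. So the last term of \eqref{eq:energy} is negative unless $\partial\Sigma=\emptyset$.

In case (1) we have $\delta=0$, and no term of \eqref{eq:energy} is positive. Hence $\partial\Sigma=\emptyset$. Since $S$ is connected and $\Sigma\neq S$, the set $\Sigma$ is empty. Now let $\rho\to1$.

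In case (2) we have $\delta=1$. As $h\geqslant h(z)$ and $d\beta\leqslant0$, the first three terms add up to at most
\[h(z)\Bigl(w_0-\sum_{i\in I}w_i+\int_\Sigma d\beta\Bigr).\]
The bracket is at least $w_0-\sum_{i=1}^\ell w_i+\int_Sd\beta$, which is zero. It follows that $\partial\Sigma=\emptyset$, $\Sigma=S$ and $E=0$. Thus $du=X_h\otimes\beta$. So $h\circ u$ is constant, and $u\equiv z$.

The linearised operator at this solution has index zero, because $S$ has genus zero and $z$ has index zero. An element $\xi$ of its kernel decays exponentially. It solves \eqref{eq:floer} in $T_z\hat W$, with $h$ replaced by the positive definite form $q=\frac12\operatorname{Hess}_zh$. Its energy is $\int_Sq(\xi)\,d\beta\leqslant0$. As before $q(\xi)$ is constant, so $\xi=0$.
\end{proof}

For the differential, transversality holds for generic adapted $J$, since there are no orbits near $\partial U$. For the other operations we perturb an adapted datum slightly over a compact part of $S$. The conclusions persist in the following form.

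\begin{lemma}\label{lem:perturb}
Fix an adapted datum and $\rho>1$ close to $1$, and consider a sufficiently small perturbation of the datum. In case \textup{(1)} of Lemma~\ref{lem:confine}, all solutions with output in $U$ lie in the interior of $U^\rho$, and their inputs lie in $U$. In case \textup{(2)} there is exactly one solution with output $z$, and all of its inputs are $z$.
\end{lemma}

\begin{proof}
Let the perturbations tend to zero. The energy is uniformly bounded, and exactness excludes bubbling. So any sequence of solutions has a subsequence converging to a broken solution for the adapted datum. Apply Lemma~\ref{lem:confine} to its components in turn, starting from the output. In case (1) the limit lies in $U$, which proves the claim. In case (2) the limit is the unbroken constant solution. That solution is regular, so it has a unique nearby solution for each small perturbation.
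\end{proof}

\subsection{Construction}

Take $U=V\subset W$, with $h>0$ and $h=r$ near $\partial V$. Given $\phi\in\Symp(V)$, choose an adapted Floer datum on $\hat W$, of weight $w$. Restrict it to $V$ and extend the Hamiltonian by $wr$. This gives an adapted Floer datum on $\hat V$. Define
\begin{equation}\label{eq:proj}
\tr\colon CF^*(W,\phi)\to CF^*(V,\phi)
\end{equation}
to be the identity on generators in $V$, and zero on the critical points of $h$.

For small slopes, a stair-like Hamiltonian of \cite{U2} becomes adapted after a perturbation and the addition of a constant. For this choice, \eqref{eq:proj} is the projection that defines the transfer morphism in \cite{U2}.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Lemma~\ref{lem:confine}(1), Floer trajectories with output in $V$ stay in $V$. This holds both in $\hat W$ and in $\hat V$. So \eqref{eq:proj} is a chain map.

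Now take an adapted datum on $\hat W$ with $\ell$ inputs, and the corresponding adapted datum on $\hat V$. Perturb the first one slightly to make it regular. Perturb the second one slightly so that the two agree on $V^\rho$, for some $\rho>1$. By Lemma~\ref{lem:perturb}, the two data have the same solutions with output in $V$, and these have all their inputs in $V$. The resulting operations therefore satisfy
\[\tr\circ\mu_W=\mu_V\circ\tr^{\otimes\ell}.\]
For $\ell=1$, this shows that $\tr$ is well defined on cohomology, for the given $h$. For $\ell=0$ and $\ell=2$, it gives $\tr(1)=1$ and $\tr(xy)=\tr(x)\tr(y)$. Applying $\tr$ to $ss'=s's=1$ proves the last assertion.
\end{proof}

For symplectic cohomology, multiplicativity of the transfer is due to McLean and Ritter \cite{McL,Ri}. For powers of a Dehn twist, Jeffs, Yao and Zhao \cite{JYZ} prove a finer splitting of the product.

\subsection{The augmentation}\label{sec:aug}

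Now take $U=W=V$. Fix $h$ on $\partial V\times[1,\infty)$ with $h=-r$ near $\partial V$ and with a unique global minimum $z$, such that $h(z)<-2$. For adapted Floer data, let
\[\epsilon\colon CF^*(V,\phi;R)\to R\]
be the coefficient of the generator $z$.

\begin{proposition}\label{prop:aug}
The map $\epsilon$ descends to $HF^*(V,\phi;R)$ and is invariant under isotopy. It satisfies $\epsilon(1)=1$ and $\epsilon(xy)=\epsilon(x)\epsilon(y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:confine}(2), no nonconstant trajectory has output $z$. Hence $\epsilon\circ d=0$. By Lemma~\ref{lem:perturb}, an operation $\mu$ with $\ell$ inputs satisfies $\epsilon\circ\mu=\sigma_\ell\,\epsilon^{\otimes\ell}$, where $\sigma_\ell$ is the sign of the constant solution.

This sign depends only on $\ell$, because the linearised operator is always invertible and does not involve the $\phi_i$. Orient $z$ so that $\sigma_0=1$. Gluing a plane to an input gives $\sigma_\ell\sigma_0=\sigma_{\ell-1}$, so $\sigma_\ell=1$ for all $\ell$. Thus $\epsilon$ is compatible with the unit, the continuation maps and the product. Finally, the change of variables in (F2) affects neither $h$ nor $z$.
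\end{proof}

\begin{lemma}\label{lem:criterion}
Let $V$ satisfy \eqref{eq:hyp}. Then $\phi$ is Floer trivial over $R$ if and only if $\epsilon$ maps both $HF^0(V,\phi;R)$ and $HF^0(V,\phi^{-1};R)$ onto $R$. In that case $s$ and $s'$ can be chosen of degree zero, with $\epsilon(s)=\epsilon(s')=1$.
\end{lemma}

\begin{proof}
If $ss'=1$, then $\epsilon(s)\epsilon(s')=1$. Since $\epsilon$ vanishes in nonzero degrees, it is onto in degree zero. Conversely, take $s$ and $s'$ of degree zero with $\epsilon(s)=\epsilon(s')=1$. Then $ss'$ and $s's$ lie in $H^0(V;R)=R\cdot1$ and have augmentation $1$. So both equal $1$.
\end{proof}

\section{Roots of Floer trivial symplectomorphisms}

In this section $V$ satisfies \eqref{eq:hyp}, and we omit it from the notation when possible.

\subsection{Smith theory}

Fix a prime $p$. In this subsection the coefficients are $\F_p$. Let $G=\Z/p$ and $\Lambda=H^*(G;\F_p)$. The ring $\Lambda$ is one-dimensional in each degree $\geqslant0$. Let $u$ now denote a generator of $\Lambda^2$.

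For a finite-dimensional graded complex $C$, let $(C^{\otimes p})_G=C^{\otimes p}\otimes\Lambda$ be the group cochain complex of the cyclic permutation action. If $x$ is a homogeneous cocycle, then $x^{\otimes p}$ is a cocycle in $(C^{\otimes p})_G$. When $x$ runs through representatives of a homogeneous basis of $H^*(C)$,
\begin{equation}\label{eq:frob}
\text{the classes }[x^{\otimes p}]\text{ form a basis of }H^*\bigl((C^{\otimes p})_G\bigr)[u^{-1}]\text{ over }\Lambda[u^{-1}].
\end{equation}
This is the quasi-Frobenius isomorphism of \cite[Section 3]{SZ}.

We quote the main theorem of \cite{SZ}, which extends \cite[Theorem 1.3]{S4}. We state it for the chain maps constructed there. The assertions about degrees are the index formula in the graded case.

\begin{theorem}[Seidel, Shelukhin--Zhao]\label{thm:SZ}
Let $\psi$ be a graded exact symplectomorphism of $\hat V$ that is a short-time Reeb flow at infinity. Assume that $\psi$ and $\psi^p$ are nondegenerate, and let $C$ and $C'$ be their Floer complexes. Let $c\in\R$ be generic.

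Then $C'_G=C'\otimes\Lambda$ carries a $u$-linear differential of degree one, equal to $d\otimes1$ up to terms that raise the $\Lambda$-degree. There is also a $u$-linear chain map $\mathcal P\colon(C^{\otimes p})_G\to C'_G$ of degree zero, with the following properties.
\begin{enumerate}
\item Modulo $\Lambda^{>0}$, the map $\mathcal P$ is the $p$-fold product.
\item The differentials and $\mathcal P$ descend to the quotients by the generators of action greater than $pc$.
\item After inverting $u$, the map $\mathcal P$ is a quasi-isomorphism, both on the full complexes and on these quotients.
\end{enumerate}
\end{theorem}

The first two parts of the next proposition follow directly from this theorem. The third part is the analogue of Newman's theorem.

\begin{proposition}\label{prop:smith}
Let $\phi\in\Symp(V)$.
\begin{enumerate}
\item If $HF^i(\phi)\neq0$, then $HF^j(\phi^p)\neq0$ for some $j\leqslant pi$.
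\item If $HF^{<0}(\phi^p)=0$, then $x^p\neq0$ for every nonzero $x\in HF^0(\phi)$.
\item If $HF^{<0}(\phi^p)=0$ and $\epsilon\colon HF^0(\phi^p)\to\F_p$ is bijective, then $\epsilon\colon HF^0(\phi)\to\F_p$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
We first arrange that $z$ is the generator of least action. Extend the function $h$ of Section~\ref{sec:aug} over $V$ so that it is constant on $V^{1/2}$ and is a function of $r$ with slope in $[-1,0]$ on the collar. Then $-1\leqslant h\leqslant0$ on $V$. Choose $w$ so that $pw$ is an allowed weight and is smaller than all Reeb periods.

All the statements are invariant under isotopy. By \eqref{eq:shrink} we may therefore assume that $\phi$ is supported in the interior of $V^{1/2}$ and that $\sup|F_\phi|<w/2$. The orbits of $(\phi,wh)$ in $V$ are then constant, with action greater than $-3w/2$. On the other hand, $\mathcal A(z)=wh(z)<-2w$. The same estimates, multiplied by $p$, hold for $(\phi^p,pwh)$.

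Perturb $wh$ slightly in the interior of $V$ to a Hamiltonian $H$ for which $\psi=\phi\circ\psi^H_1$ and $\psi^p$ are nondegenerate. Their complexes $C$ and $C'$ compute $HF^*(\phi)$ and $HF^*(\phi^p)$. In both of them, $z$ is the unique generator of least action. In particular $\epsilon$ is a chain map for every regular $J$. It is preserved by continuation maps that change only $J$, since these do not decrease action and the only solution from $z$ to $z$ is constant.

Choose a generic $c$ just above $\mathcal A(z)$. Then $z^{\otimes p}$ and $z$ are the only generators of $C^{\otimes p}$ and $C'$, respectively, with action below $pc$. Theorem~\ref{thm:SZ} gives a commutative diagram of complexes
\begin{equation}\label{eq:square}
\begin{tikzcd}
(C^{\otimes p})_G\arrow{r}{\mathcal P}\arrow{d}[swap]{\epsilon^{\otimes p}}& C'_G\arrow{d}{\epsilon}\\
z^{\otimes p}\otimes\Lambda\arrow{r}& z\otimes\Lambda,
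\end{tikzcd}
\end{equation}
whose horizontal arrows become quasi-isomorphisms after inverting $u$. The lower left complex has zero differential. Counting dimensions shows that the lower right complex has zero differential too.

Let $x$ represent a nonzero class in $HF^i(\phi)$. By \eqref{eq:frob} and Theorem~\ref{thm:SZ}(3), the class of $\mathcal P(x^{\otimes p})$ in $H^{pi}(C'_G)$ is nonzero. Lemma~\ref{lem:filtration} now gives (1). Under the hypothesis of (2), that lemma says that $H^0(C'_G)\to H^0(C')$ is injective. For $i=0$ this map sends $[\mathcal P(x^{\otimes p})]$ to $\pm[x]^p$, which proves (2).

For (3), put $Z'=\ker(\epsilon\colon C'\to\F_p)$. The kernel of the right vertical arrow in \eqref{eq:square} is $Z'_G=Z'\otimes\Lambda$. The hypotheses give $H^j(Z')=0$ for $j\leqslant0$. By Lemma~\ref{lem:filtration}, the map $H^1(Z'_G)\to H^1(Z')$ is injective.

The connecting homomorphism sends $z\otimes1$ to a class in $H^1(Z'_G)$. The image of this class in $H^1(Z')$ is $[dz]$, which vanishes because $\epsilon$ is onto on $HF^0(\phi^p)$. So the class itself vanishes, and $z\otimes1$ lifts to $H^0(C'_G)$.

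Thus the right vertical arrow of \eqref{eq:square} is nonzero on cohomology after inverting $u$. The same is then true of the left vertical arrow. That arrow is $\Lambda$-linear and sends $[x^{\otimes p}]$ to $\epsilon(x)^p\,z^{\otimes p}$. By \eqref{eq:frob}, we have $\epsilon(x)\neq0$ for some homogeneous cocycle $x$, which must have degree zero.
\end{proof}

\subsection{Integer coefficients}

To treat composite exponents, we need a conclusion over $\Z$ and not only over $\F_p$. For this we use Proposition~\ref{prop:smith} at all primes.

\begin{proposition}\label{prop:prime}
Suppose in addition that $H_1(V;\Z)=0$. If $p$ is prime and $\phi^p$ is Floer trivial, then $\phi$ is Floer trivial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:criterion} there is an invertible $t\in HF^0(\phi^p;\Z)$ with $\epsilon(t)=1$. Multiplication by $t$ gives graded isomorphisms $HF^*(\phi^j;R)\cong HF^*(\phi^{j+p};R)$ for all $j$ and $R$.

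Let $Z$ be the kernel of $\epsilon\colon CF^*(\phi;\Z)\to\Z$. It is a finitely generated free complex. We will show that $H^1(Z)=0$. For every prime $q$ there are exact sequences
\begin{gather}
0\to H^0(Z/q)\to HF^0(\phi;\F_q)\xrightarrow{\epsilon}\F_q\to H^1(Z/q)\to HF^1(\phi;\F_q),\label{eq:les1}\\
H^0(Z/q)\to H^1(Z)\xrightarrow{q}H^1(Z)\to H^1(Z/q).\label{eq:les2}
\end{gather}

\emph{Step 1: the group $H^1(Z)$ is torsion-free.} Fix a prime $q$. By periodicity, there is a least degree $i$ in which one of the groups $HF^*(\phi^j;\F_q)$, $j\in\Z$, is nonzero. Proposition~\ref{prop:smith}(1) for the prime $q$ gives $i\leqslant qi$. Hence $i\geqslant0$.

Let $x\in HF^0(\phi;\F_q)$ be nonzero. Applying Proposition~\ref{prop:smith}(2) to $\phi,\phi^q,\phi^{q^2},\dots$ shows that $x^{q^m}\neq0$ for all $m$. So $x$ is not nilpotent. In particular $x^p$ is a nonzero element of $HF^0(\phi^p;\F_q)=\F_q\,t$, and therefore $\epsilon(x)^p\neq0$.

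We have shown that $\epsilon$ is injective on $HF^0(\phi;\F_q)$. By \eqref{eq:les1}, $H^0(Z/q)=0$. By \eqref{eq:les2}, $H^1(Z)$ has no $q$-torsion.

\emph{Step 2: the group $H^1(Z)$ is divisible by $p$.} We have $HF^*(\phi^{\pm p};\F_p)=t^{\pm1}H^*(V;\F_p)$. So Proposition~\ref{prop:smith}(3) applies to both $\phi$ and $\phi^{-1}$. By Lemma~\ref{lem:criterion}, there is an invertible element in $HF^0(\phi;\F_p)$. Hence
\[HF^1(\phi;\F_p)\cong H^1(V;\F_p)=0.\]
Since $\epsilon$ is onto, \eqref{eq:les1} gives $H^1(Z/p)=0$. Then \eqref{eq:les2} gives $pH^1(Z)=H^1(Z)$.

A finitely generated torsion-free abelian group that is divisible by $p$ vanishes. So $H^1(Z)=0$, and $\epsilon\colon HF^0(\phi;\Z)\to\Z$ is onto. The same argument applies to $\phi^{-1}$, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
If $H_1(V;\Z)=0$, apply Proposition~\ref{prop:prime} to the prime factors of $k$ one at a time. We reduce the general case to this one by means of the transfer. We may assume $\dim V=2n\geqslant4$, since the only surface satisfying \eqref{eq:hyp} is the disc.

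By \eqref{eq:hyp}, the map $H_1(\partial V)\to H_1(V)$ is onto. Choose disjoint isotropic circles in $\partial V$ that generate $H_1(V)$, and attach Weinstein $2$-handles along them \cite{CE}. The obstruction to extending the trivialisation of the canonical bundle over a handle is an integer, and it can be made zero. For $n\geqslant3$, change the framing of the symplectic normal bundle by an element of $\pi_1U(n-2)=\Z$. For $n=2$, the obstruction is the rotation number, which Legendrian stabilisation changes by $\pm1$. We obtain a Liouville domain $V'\supset V$ with $H_1(V')=0$ that satisfies \eqref{eq:hyp}, with compatible gradings.

Define the transfer from $V'$ to $V$ using a function $h$ whose critical points all have index two. The kernel of \eqref{eq:proj} is then concentrated in degree two. Hence
\[\tr\colon HF^0(V',\psi;\Z)\to HF^0(V,\psi;\Z)\]
is bijective for every $\psi\in\Symp(V)$.

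By Lemma~\ref{lem:criterion}, the Floer triviality of $\phi^k$ in $V$ is given by mutually inverse classes of degree zero. Their preimages in $V'$ are mutually inverse, because $\tr$ is multiplicative, unital and injective in degree zero. So $\phi^k$ is Floer trivial in $V'$. By the first case, $\phi$ is Floer trivial in $V'$. By Theorem~\ref{thm:transfer}, it is Floer trivial in $V$.
\end{proof}

\section{Applications}

\subsection{Classes of infinite order}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Suppose that $\phi^k=1$ in $\Gamma(W)$ for some $k\geqslant1$. Then $\phi^k$ is Floer trivial in $W$, and hence in $V$ by Theorem~\ref{thm:transfer}. By Theorem~\ref{thm:roots}, $\phi$ is Floer trivial in $V$.

Proposition~\ref{prop:conseq} now excludes (1) and (3). It also excludes (2), since $s$ can be taken of degree zero by Lemma~\ref{lem:criterion}. For the last sentence of (3), recall that $HF^*(L,L;\F_2)\cong H^*(L;\F_2)\neq0$.
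\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
The Milnor fibre is a simply connected Weinstein domain with $c_1=0$. On $V$, the Liouville forms of $W$ and $V$ differ by $dg$ for some function $g$. Extend $g$ to $W$ so that it vanishes near $\partial W$. Subtracting $dg$ from the Liouville form of $W$ makes $V$ a Liouville subdomain, and it does not change $\Symp(W)$. Since $H_*(V;\Z)$ is free, a nontrivial action on homology gives a nontrivial action on cohomology. Now apply Theorem~\ref{thm:infinite}(1).
\end{proof}

The same change of Liouville form makes a Weinstein neighbourhood $D^*S^n$ of any Lagrangian sphere, $n\geqslant2$, into a Liouville subdomain. By \cite[Section 4.2]{U2}, one of the groups $HF^*(D^*S^n,\tau^{\pm2};\F_2)$ has dimension $6$, while $H^*(S^n;\F_2)$ has dimension $2$. So Theorem~\ref{thm:infinite}(2) recovers the infinite order of Dehn--Seidel twists.

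\subsection{Examples of finite order}

By \eqref{eq:shrink} and Lemma~\ref{lem:flux}, we may identify $\Gamma=\Gamma(D^*S^n)$ with the group of compactly supported symplectic mapping classes of $T^*S^n$. We use the following model twist. It moves a covector of length $t>0$ along the unit speed geodesic flow for time $\vartheta(t)$. Here $\vartheta$ is nonincreasing, equals $\pi-t$ for small $t$, and vanishes for $t\geqslant\frac12$. On the zero section, $\tau$ is the antipodal map.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The group $\pi_0\operatorname{Diff}^+(S^n)$ acts on $\Gamma$ by $f\cdot\gamma=\hat f\gamma\hat f^{-1}$. Put $c=\tau^{-1}(f\cdot\tau)\in\Gamma$. Since $f^k\cdot\tau=\tau$, we have
\begin{equation}\label{eq:cocycle}
c\,(f\cdot c)\,(f^2\cdot c)\cdots(f^{k-1}\cdot c)=1.
\end{equation}

\emph{Step 1: we have $f\cdot c=\zeta c$, where $\zeta$ is supported in a Darboux ball.} Let $\operatorname{pr}\colon T^*S^n\to S^n$ be the projection. Fix $q\in S^n$, and let $B^\pm_\delta$ be the closed $\delta$-balls around $\pm q$.

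The class $f$ has a representative supported in a coordinate ball. By rescaling and rotating it, we get representatives $f_\pm$ supported in $B^\pm_\delta$. The derivatives of $f_\pm$ and of their inverses are bounded independently of $\delta$. Set
\[a=\tau^{-1}\hat f_+\tau,\qquad b=\hat f_-.\]
Then $c$ is represented by $a\hat f_+^{-1}$. For small $\delta$, the map $b$ commutes with $\hat f_+$. So $f\cdot c$ is represented by
\[b\,a\hat f_+^{-1}\,b^{-1}=\zeta\,a\hat f_+^{-1},\qquad\zeta=bab^{-1}a^{-1}.\]

The maps $a$ and $b$ are supported in $\tau^{-1}(\operatorname{pr}^{-1}B^+_\delta)$ and $\operatorname{pr}^{-1}B^-_\delta$, respectively. Let $Y_\delta$ be the intersection of these two sets. It is contained in the support of $\tau$, so it is compact. As $\delta\to0$, it shrinks to the set of covectors over $-q$ that $\tau$ maps to covectors over $q$. Since $0\leqslant\vartheta(t)<\pi$ for $t>0$, this set is the single point $(-q,0)$.

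By the bound on derivatives, $b(Y_\delta)$ also shrinks to $(-q,0)$. So does $a(Y_\delta)$, because $\tau(Y_\delta)$, and with it $\hat f_+(\tau(Y_\delta))$, shrinks to $(q,0)$. By Lemma~\ref{lem:commutator}, $\zeta$ is supported in a round Darboux ball around $(-q,0)$ once $\delta$ is small.

\emph{Step 2: the order of $c$.} Conjugating $\zeta$ by dilations of this ball is an isotopy that makes its support arbitrarily small. Conjugating by a Hamiltonian isotopy then moves the support into any given nonempty open set. In particular, the support can be made disjoint from that of any compactly supported map, or from that of $\hat f_+$. So the class $\zeta$ is central in $\Gamma$, and $f\cdot\zeta=\zeta$.

It follows that $f^j\cdot c=\zeta^jc$ for all $j\geqslant0$. Taking $j=k$ gives $\zeta^k=1$. Equation \eqref{eq:cocycle} becomes
\[c^k\,\zeta^{k(k-1)/2}=1.\]
Thus $c^{2k}=1$, and $c^k=1$ if $k$ is odd.

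\emph{Step 3: nontriviality.} For $n\geqslant6$, the group $\pi_0\operatorname{Diff}^+(S^n)$ is isomorphic to the finite group $\Theta_{n+1}$ of homotopy spheres \cite{Ce,KM}. Dimitroglou Rizell and Evans prove that $c\neq1$ if the homotopy sphere defined by $f$ is not in the subgroup $bP_{n+2}$ of those that bound parallelisable manifolds. This is their first main theorem for $\pi_0$, combined with \cite[Proposition 1.1]{DE}. We only need the cases $n=7$ and $n\equiv0\pmod4$, $n\geqslant8$. These rest on \cite{ES} and \cite{Ab}, respectively.

For $n=7$ we have $\Theta_8=\Z/2$ and $bP_9=0$ \cite{KM}. So for the nontrivial class $f$, the element $c$ has order $2$ or $4$. Either $c$ or $c^2$ has order $2$.

For odd $p$, put $n=2p^2-6$, so that $n+1\equiv5\pmod8$. The stable homotopy group $\pi^s_{n+1}$ contains Toda's element $\alpha_1\beta_1$ of order $p$ \cite[Chapter 4]{Ra}. The $J$-homomorphism vanishes in this degree. By \cite{KM}, we have $\Theta_{n+1}/bP_{n+2}\cong\pi^s_{n+1}$ and $|bP_{n+2}|\leqslant2$. Hence $\Theta_{n+1}$ has an element $f$ of order $p$, and $f\notin bP_{n+2}$. For this $f$ we get $c\neq1$ and $c^p=1$.
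\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:flux}
If $\phi\in\Symp(W)$ is isotopic to the identity through symplectomorphisms equal to the identity near $\partial W$, then $\phi=1$ in $\Gamma(W)$.
\end{lemma}

\begin{proof}
This is the usual flux correction. Let $\phi_t$ be the isotopy, with $\phi_0=\id$ and $\phi_1=\phi$. The form $\theta_t=\phi_t^*\lambda-\lambda$ is closed and vanishes near $\partial W$. Let $\chi_t$ be the time-one map of the vector field $X$ with $\iota_X\omega=-\theta_t$. Then $\chi_t^*\lambda-\lambda$ represents $-[\theta_t]$ in $H^1(W,\partial W;\R)$. So $\phi_t\chi_t$ is a path in $\Symp(W)$ from $\id$ to $\phi\chi_1$. Finally, $\chi_1$ is Hamiltonian, because $\theta_1=dF_\phi$.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $(D,d)$ be a finite-dimensional graded complex over $\F_p$. Let $D_G=D\otimes\Lambda$ carry a differential equal to $d\otimes1$ up to terms that raise the $\Lambda$-degree. If $H^j(D)=0$ for all $j<m$, then $H^j(D_G)=0$ for all $j<m$, and $H^m(D_G)\to H^m(D)$ is injective.
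\end{lemma}

\begin{proof}
The filtration of $D_G$ by the subcomplexes $D\otimes\Lambda^{\geqslant i}$ is finite in each degree. Its $i$-th graded piece is $D$ shifted up by $i$. Hence $D\otimes\Lambda^{\geqslant i}$ has no cohomology below degree $m+i$. The case $i=0$ is the first claim. The case $i=1$ gives the second claim, since $D\otimes\Lambda^{\geqslant1}$ is the kernel of $D_G\to D$.
\end{proof}

\begin{lemma}\label{lem:commutator}
Let $a$ and $b$ be bijections of a set that are the identity outside subsets $A$ and $B$, respectively. Put $Y=A\cap B$. Then $bab^{-1}a^{-1}$ is the identity outside $Y\cup a(Y)\cup b(Y)$.
\end{lemma}

\begin{proof}
Note that $a(A)=A$ and $b(B)=B$. Let $x\notin Y\cup a(Y)\cup b(Y)$. If $x\notin A\cup B$, then both maps fix $x$. If $x\in A\setminus B$, then $a^{-1}(x)\in A\setminus Y$, so $b$ fixes both $x$ and $a^{-1}(x)$. If $x\in B\setminus A$, then $b^{-1}(x)\in B\setminus Y$, so $a$ fixes both $x$ and $b^{-1}(x)$. In each case the commutator fixes $x$.
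\end{proof}

\end{document}
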